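\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\cone}{\bar{\Gamma}^*}

\title{Entropy functions in single source networks:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut-set bounds determine the capacity of a network that multicasts one
message. Chan and Grant showed that adding a second, nested message at
the same source, or adding a secrecy constraint, makes the capacity
region as hard to find as the cone of almost entropic functions. This
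paper gives short, self-contained proofs of both results. For nested
messages we use a smaller network, in which only the source codes. The
entropy function is read off after conditioning on the common message,
and two chains of inequalities determine it. For secrecy, one further
chain suffices. The construction also shows that non-polyhedral
capacity regions and the failure of linear codes already occur in
combination networks.
\end{abstract}

\section{Introduction}
When every sink of a network wants the same message, network coding
attains the min-cut rate, and does so with linear
codes~\cite{ACLY00,LYC03}. With several messages the picture is very
different. Chan and Grant~\cite{CG08dual} built a multi-source network
whose capacity region contains a linear copy of $\cone$, the cone of
almost entropic functions, as a section. This cone is not polyhedral
for four or more variables~\cite{Mat07}.

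In~\cite{CG08} they showed that one source node is enough. For every
$N$ there are a single source network with two sessions and
hierarchical demands, and a linear map $\T$ from set functions on $N$
elements to rate-capacity tuples, such that
\begin{align*}
\T(h)\text{ is admissible}&\iff h\text{ is quasi-uniform},\\
\T(h)\text{ is achievable}&\iff h\text{ is almost entropic}.
\end{align*}
They also reduced every multicast problem to a secure multicast problem
with one session. The proof in~\cite{CG08} forces variables with
entropy function $h$ to appear on designated edges. To do this it uses
a butterfly subnetwork for each pair consisting of a set and an element
outside it, shows that internal nodes can decode certain variables, and
concludes with an induction based on~\cite{CG08dual}. The later
paper~\cite{CG14} reduces general network coding problems to the two
special cases, so the statement about $h$ is reached by composing a
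reduction with~\cite{CG08dual}.

In this paper we prove the four theorems of~\cite{CG08}, with the same
numbering, using simpler networks in place of the ones drawn there. The
main observation is that the desired variables never need to appear on
an edge. It is enough that some edge messages have entropy function $h$
\emph{conditionally on the common message}. A sink that decodes the
common message bounds such a conditional entropy from above by its
spare capacity, and a sink that decodes both messages bounds it from
below. This removes the butterflies, the internal decoding and the
induction. What remains is a combination network: a source, one layer
of forwarding relays, and sinks.

Several ingredients are borrowed. The source rates, the padding by
source symbols, the side links of capacity $h(\N)-h(\alpha)$ and the
indexing of quasi-uniform supports come from~\cite{CG08dual,CG08}. So
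does the idea of using secrecy to force the delivery of a key.
Conditioning on the common message is a familiar step in converses for
degraded message sets~\cite{KM77}. Combination networks with two nested
messages were studied in~\cite{SPD16}, which finds the capacity region
when at most three sinks want only the common message. To our
knowledge, it had not been observed that this class already encodes
$\cone$.

Section~\ref{sec:background} fixes the model and recalls standard
facts. Section~\ref{sec:incremental} treats hierarchical demands and
Section~\ref{sec:secure} treats secrecy.
Section~\ref{sec:implications} draws the consequences.

\section{Background}\label{sec:background}
We use the model of~\cite{CG08}. Logarithms are to base two, alphabets
are finite, $|W|$ is the alphabet size of $W$, and $W_\alpha$ stands
for $(W_i:i\in\alpha)$.

A network is a finite directed acyclic graph $\G$. Each session
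$s\in\Ss$ originates at a node $O(s)$ and is requested by the nodes in
$\D(s)$. In a \emph{network code}, the source messages $T_s$ are
independent and uniform, and every node has private randomness,
independent of the sources and of the randomness at other nodes. Write
$\In(u)$ for the source messages originating at $u$ together with the
messages on edges entering $u$. The message $W_e$ on an edge leaving
$u$ is a function of $\In(u)$ and the private randomness of $u$.

Our secure problems have one session, with message $X$, and one
adversary, who observes a fixed set $\mathcal{B}$ of edges. The
\emph{leakage} is $I(X;W_{\mathcal{B}})$. If there is no adversary, the
leakage is zero.

A \emph{rate-capacity tuple} $(\lambda,\omega)$ assigns a rate
$\lambda_s$ to each session and a capacity $\omega_e$ to each edge. A
tuple with a negative entry is regarded as neither admissible nor
achievable.

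\begin{definition}
The tuple $(\lambda,\omega)$ is \emph{admissible} if some code with
zero error and zero leakage has $\log|W_e|\le\omega_e$ and
$\log|T_s|\ge\lambda_s$ for all $e$ and $s$. It is \emph{achievable} if
there are a sequence of codes and constants $r(n)>0$ such that, for all
$e$ and $s$,
\[
\limsup_{n}\frac{\log|W_e^{(n)}|}{r(n)}\le\omega_e,\qquad
\liminf_{n}\frac{\log|T_s^{(n)}|}{r(n)}\ge\lambda_s,
\]
the error probability tends to zero, and the leakage is $o(r(n))$.
\end{definition}

The next definition lets us treat both notions at once.

\begin{definition}
Let $\delta\ge0$. A code whose sources are independent, but not
necessarily uniform, is a \emph{$\delta$-solution} for
$(\lambda,\omega)$ if its leakage is at most $\delta$ and
\[
\log|W_e|\le\omega_e+\delta,\qquad I(T_s;\In(u))\ge\lambda_s-\delta
\]
for every edge $e$, every session $s$ and every $u\in\D(s)$.
\end{definition}

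\begin{lemma}\label{lem:fano}
A code showing that $(\lambda,\omega)$ is admissible is a $0$-solution.
In a sequence showing that it is achievable, the $n$th code is a
$\delta_n$-solution for $r(n)(\lambda,\omega)$, where
$\delta_n=o(r(n))$.
\end{lemma}
\begin{proof}
Only the bound on $I(T_s;\In(u))$ needs checking. Let $p$ be the
probability that $u$ decodes $T_s$ wrongly, and let $H_2$ be the binary
entropy function. Either $T_s$ is constant or $\log|T_s|\ge1$, so
Fano's inequality gives
$I(T_s;\In(u))\ge(1-p-H_2(p))\log|T_s|$. In the first case of the lemma
$p=0$, and in the second $p\to0$.
\end{proof}

Let $\N=\{1,\dots,N\}$. Throughout, $h$ is a real function on the
subsets of $\N$ with $h(\emptyset)=0$, and $h(i)$ means $h(\{i\})$.

\begin{definition}
The function $h$ is \emph{entropic} if there are random variables
$V_1,\dots,V_N$ with $H(V_\alpha)=h(\alpha)$ for all
$\alpha\subseteq\N$. It is \emph{quasi-uniform} if they can be chosen
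so that every $V_\alpha$ is uniform on its support. It is \emph{almost
entropic} if it lies in the closure $\cone$ of the set of entropic
functions.\footnote{Allowing countable alphabets with finite entropy
gives the same closure, by truncation.}
\end{definition}

We need two standard facts about $\cone$. Their usual proofs are
included for completeness.

\begin{lemma}[\cite{ZY97,Chan01,CY02}]\label{lem:cone}
(a) The set $\cone$ is a convex cone. (b) Every $h\in\cone$ is a limit
of functions $g_n/r(n)$ with $g_n$ quasi-uniform and $r(n)>0$.
\end{lemma}
\begin{proof}
(a) Entropic functions are added by pairing independent families of
variables. To multiply an entropic $g$ by $c>0$, take $n>c$ independent
copies of its variables and, with probability $1-c/n$, erase all of
them. Each nonempty $\alpha$ then has entropy $cg(\alpha)+H_2(c/n)$,
which tends to $cg(\alpha)$. Both operations pass to the closure.

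(b) By continuity we may assume that $h$ comes from a distribution with
rational probabilities. Let $n$ be a common denominator. Choose
uniformly an $N\times n$ array whose columns have exactly this
empirical distribution, and let $V_i$ be its $i$th row. Column
permutations preserve the law of the array and act transitively on the
support of $V_\alpha$. So $V_\alpha$ is uniform on its support, whose
size is a multinomial coefficient $2^{nh(\alpha)+o(n)}$. Let
$n\to\infty$ through common denominators.
\end{proof}

\section{Incremental Multicast}\label{sec:incremental}
In incremental multicast with two sessions, each sink requests either
$S_0$ alone or both $S_0$ and $S_1$. We now define the network
$\G^\dagger$ and the tuple $\T(h)$.

A single source node holds $S_0$ and $S_1$, whose rates are
\[
\rho=\sum_{i\in\N}h(i)\qquad\text{and}\qquad h(\N)
\]
respectively. It has the following outgoing edges, which we name by
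their messages.
\[
\begin{array}{lll}
\text{edge}&\text{index}&\text{capacity}\\ \hline
Z_i&i\in\N&h(i)\\
A_\alpha&\alpha\subseteq\N&h(\alpha)+\sum_{i\notin\alpha}h(i)\\
B_\alpha&\alpha\subseteq\N&h(\N)-h(\alpha)
\end{array}
\]
For each $\alpha\subseteq\N$, including the empty set, there are two
sinks.
\[
\begin{array}{lll}
\text{sink}&\text{receives}&\text{requests}\\ \hline
a_\alpha&Z_\alpha,\ A_\alpha&S_0\\
b_\alpha&Z_\alpha,\ A_\emptyset,\ B_\alpha&S_0,\ S_1
\end{array}
\]
Here ``receives'' means the following. Each edge from the source ends
at its own relay, and the relay has an edge of the same capacity to
every sink that lists it. By data processing, a sink has no more
information about the sources than its listed messages have, whatever
the relays do.

The topology and the requests depend only on $N$, and $\T(h)$ is linear
in $h$. The key step is that the capacities determine the entropy
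function of $Z_\N$ given $S_0$.

\begin{lemma}\label{lem:key}
In any $\delta$-solution for $\T(h)$, and for all $\alpha\subseteq\N$,
\[
-4\delta\le H(Z_\alpha|S_0)-h(\alpha)\le(N+2)\delta .
\]
\end{lemma}
\begin{proof}
The $|\alpha|+1$ edges received by $a_\alpha$ have total capacity
$\rho+h(\alpha)$. Since this sink requests $S_0$,
\begin{align}
H(Z_\alpha|S_0)&\le H(Z_\alpha,A_\alpha|S_0)\notag\\
&=H(Z_\alpha,A_\alpha)-I(S_0;Z_\alpha,A_\alpha)\notag\\
&\le h(\alpha)+(|\alpha|+2)\delta.\label{eq:upper}
\end{align}
This is the upper bound. With $\alpha=\emptyset$ it also shows that
$H(A_\emptyset|S_0)\le2\delta$. Next, $b_\alpha$ requests $S_1$, which
is independent of $S_0$. Hence
\begin{align}
h(\N)-\delta&\le I(S_1;Z_\alpha,A_\emptyset,B_\alpha\,|\,S_0)\notag\\
&\le H(Z_\alpha|S_0)+H(A_\emptyset|S_0)+H(B_\alpha)\notag\\
&\le H(Z_\alpha|S_0)+h(\N)-h(\alpha)+3\delta,\label{eq:lower}
\end{align}
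which is the lower bound.
\end{proof}

\begin{theorem}\label{thm:direct}
If $\T(h)$ is admissible on $\G^\dagger$, then $h$ is quasi-uniform,
and in particular entropic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:key} with $\delta=0$, both inequalities
in~\eqref{eq:upper} are equalities. The first says that $A_\alpha$ is a
function of $(S_0,Z_\alpha)$. The second forces
$H(Z_\alpha,A_\alpha)=\rho+h(\alpha)$. As the pair
$(Z_\alpha,A_\alpha)$ has at most $2^{\rho+h(\alpha)}$ values, each of
them has probability $2^{-\rho-h(\alpha)}$. Error-free decoding at
$a_\alpha$ makes $S_0$ a function of this pair. Thus $(S_0,Z_\alpha)$
and $(Z_\alpha,A_\alpha)$ determine each other, and
\[
\Pr(S_0=s,\,Z_\alpha=z)\in\{0,\,2^{-\rho-h(\alpha)}\}
\]
for all $\alpha$, $s$ and $z$. Fix any value $s$ of $S_0$. Taking
$\alpha=\emptyset$ gives $\Pr(S_0=s)=2^{-\rho}$. So, given $S_0=s$,
every $Z_\alpha$ is uniform on $2^{h(\alpha)}$ values.
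\end{proof}

\begin{theorem}[Converse]\label{thm:converse}
If $h$ is quasi-uniform, then $\T(h)$ is admissible on $\G^\dagger$.
\end{theorem}
\begin{proof}
Let $V_\N$ be quasi-uniform variables with entropy function $h$.
Identify the support of $V_i$ with the cyclic group of order
$2^{h(i)}$, and let $U_i$ be uniform on this group, with
$U_1,\dots,U_N,V_\N$ independent. Take $S_0=U_\N$ and $S_1=V_\N$, and
send
\[
Z_i=U_i+V_i,\qquad A_\alpha=(V_\alpha,\,U_{\N\setminus\alpha}).
\]
Since $V_\N$ and $V_\alpha$ are uniform on their supports, each value
of $V_\alpha$ extends to exactly $2^{h(\N)-h(\alpha)}$ values of
$V_\N$. Number these extensions, and let $B_\alpha$ be the number of
the one that occurs. The relays forward what they receive. All rates
and capacities are met exactly.

Sink $a_\alpha$ computes $U_\alpha=Z_\alpha-V_\alpha$, and so knows
$S_0$. Sink $b_\alpha$ receives $A_\emptyset=S_0$, computes
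$V_\alpha=Z_\alpha-U_\alpha$, and finds $S_1$ from $B_\alpha$.
\end{proof}

\begin{theorem}\label{thm:almost}
The tuple $\T(h)$ is achievable on $\G^\dagger$ if and only if $h$ is
almost entropic.
\end{theorem}
\begin{proof}
Suppose that $\T(h)$ is achievable. Lemma~\ref{lem:fano} gives
$o(r(n))$-solutions for $r(n)\T(h)=\T(r(n)h)$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:limit}
h(\alpha)=\lim_{n\to\infty}\frac{1}{r(n)}
H\bigl(Z^{(n)}_\alpha\,\big|\,S^{(n)}_0\bigr)
\quad\text{for all }\alpha.
\end{equation}
The function $\alpha\mapsto H(Z_\alpha|S_0)$ is an average of the
entropic functions $\alpha\mapsto H(Z_\alpha|S_0=s)$. Therefore
$h\in\cone$ by Lemma~\ref{lem:cone}(a).

Conversely, let $h=\lim g_n/r(n)$ as in Lemma~\ref{lem:cone}(b). Each
$\T(g_n)$ is admissible by Theorem~\ref{thm:converse}, and
$\T(g_n)/r(n)\to\T(h)$ by linearity. The corresponding zero-error codes
show that $\T(h)$ is achievable.
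\end{proof}

\section{Secure Multicast}\label{sec:secure}
Network coding against a wiretapper was introduced by Cai and
Yeung~\cite{CaiY02}. The reduction in~\cite{CG08} encrypts parts of the
message with keys generated away from the source, so that the sinks can
decrypt only if an embedded network delivers the keys. Huang, Ho,
Langberg and Kliewer~\cite{HHLK13} developed this idea into a reduction
from multiple unicast to secure unicast in which any one link may be
tapped. We do not pursue those additional features. Like~\cite{HHLK13},
we bound the mutual information between a key and the output of the
embedded network, but here a single Markov chain gives the bound.

Take any multicast problem without secrecy constraints, on a network
$\G$ with tuple $(\lambda,\omega)$. Discard any session that no node
requests, and put $d=\sum_s\lambda_s$. To form $\G^\star$, keep the
nodes, edges and capacities of $\G$, remove its sessions, and add
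\begin{itemize}
\item a source node $\sigma$, holding the only message $X$, of rate $d$;
\item a key node $k_s$ and an encrypting node $p_s$ for each $s\in\Ss$;
\item a sink $t_{s,u}$ requesting $X$ for each $s\in\Ss$ and
$u\in\D(s)$.
\end{itemize}
The new edges are as follows. We name only the messages needed later.
\[
\begin{array}{lll}
\text{edge}&\text{message}&\text{capacity}\\ \hline
k_s\to O(s)&K_s&\lambda_s\\
k_s\to p_s&&\lambda_s\\
\sigma\to p_s&&\lambda_s\\
p_s\to t_{s,u}&Y_{s,u}&\lambda_s\\
u\to t_{s,u}&R_{s,u}&\lambda_s\\
\sigma\to t_{s,u}&C_{s,u}&d-\lambda_s
\end{array}
\]
One adversary observes all the $Y_{s,u}$. The network $\G^\star$ is
acyclic, and its tuple $(\lambda,\omega)^\star$ is a linear function of
$(\lambda,\omega)$.

\begin{proposition}\label{prop:key}
Any $\delta$-solution for $(\lambda,\omega)^\star$ on $\G^\star$
restricts to a $3\delta$-solution for $(\lambda,\omega)$ on $\G$, with
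the keys $K_s$ as source messages.
\end{proposition}
\begin{proof}
The node $k_s$ has no inputs. So the keys are independent of each other
and of the private randomness in $\G$, and the restriction is a code on
$\G$. It obeys the capacity bounds.

Fix $s$ and $u\in\D(s)$, and omit these subscripts. The message $R$ is
a function of $K$, the other keys and the private randomness in $\G$.
The last two are jointly independent of $(K,X,Y,C)$, which depends only
on $X$ and the private randomness at $\sigma$, $k_s$ and $p_s$. Hence
$R-K-(X,Y,C)$ is a Markov chain, and
\begin{align*}
I(K;R)&\ge I(X,Y,C;R)\ge I(X;R\,|\,Y,C)\\
&=I(X;Y,C,R)-I(X;Y)-I(X;C|Y)\\
&\ge(d-\delta)-\delta-(d-\lambda_s+\delta)=\lambda_s-3\delta .
\end{align*}
The three terms are bounded using, in order, the request of $t_{s,u}$,
secrecy, and the capacity of $C$. Finally $I(K;\In(u))\ge I(K;R)$ by
data processing.
\end{proof}

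\begin{proposition}[Converse]\label{prop:pad}
If $(\lambda,\omega)$ is admissible on $\G$ and every $2^{\lambda_s}$
is an integer, then $(\lambda,\omega)^\star$ is admissible on
$\G^\star$.
\end{proposition}
\begin{proof}
Take a zero-error code on $\G$. Restrict source $s$ to $2^{\lambda_s}$
of its values, and identify these with a cyclic group. Let $X=X_\Ss$ be
uniform on the product of these groups. Node $k_s$ draws a uniform
group element $K_s$ and sends it on both of its edges. The code on $\G$
delivers $K_s$ to each $u\in\D(s)$, which sends $R_{s,u}=K_s$. The
source sends $X_s$ to $p_s$, and the remaining messages are
\[
Y_{s,u}=X_s+K_s,\qquad C_{s,u}=X_{\Ss\setminus\{s\}}.
\]
Every sink recovers $X$. The adversary sees $(X_s+K_s:s\in\Ss)$, which
is independent of $X$.
\end{proof}

Alphabet sizes are integers, so replacing each $\lambda_s$ by
$\log\lceil2^{\lambda_s}\rceil$ does not affect admissibility on $\G$.
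The secure problem \emph{corresponding} to a multicast problem is
obtained by rounding in this way and then applying the construction.

\begin{theorem}\label{thm:secure}
(a) A multicast problem without secrecy constraints is admissible if
and only if the corresponding single session secure problem is
admissible.

(b) On the network $(\G^\dagger)^\star$, the tuple $\T(h)^\star$, which
is linear in $h$ and involves no rounding, is admissible if and only if
$h$ is quasi-uniform. It is achievable if and only if $h$ is almost
entropic.
\end{theorem}
\begin{proof}
(a) Proposition~\ref{prop:pad} gives one direction. If
$(\lambda,\omega)^\star$ is admissible, Proposition~\ref{prop:key} with
$\delta=0$ gives
\[
\lambda_s\le I(K_s;\In(u))\le H(K_s)\le\log|K_s|\le\lambda_s
\]
for all $s$ and $u\in\D(s)$. Thus $K_s$ is uniform, has rate
$\lambda_s$ and is a function of $\In(u)$. So $(\lambda,\omega)$ is
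admissible on $\G$.

(b) The argument just given does not use rounding. If $\T(h)^\star$ is
admissible, then so is $\T(h)$, and Theorem~\ref{thm:direct} applies.
If $h$ is quasi-uniform, then $2^\rho$ and $2^{h(\N)}$ are integers, so
$\T(h)^\star$ is admissible by Theorem~\ref{thm:converse} and
Proposition~\ref{prop:pad}.

If $\T(h)^\star$ is achievable, Lemma~\ref{lem:fano} and
Proposition~\ref{prop:key} give $o(r(n))$-solutions for $\T(r(n)h)$ on
$\G^\dagger$. Lemma~\ref{lem:key} again yields~\eqref{eq:limit}, and so
$h\in\cone$. Conversely, if $h=\lim g_n/r(n)$ with $g_n$ quasi-uniform,
then each $\T(g_n)^\star$ is admissible and
$\T(g_n)^\star/r(n)\to\T(h)^\star$.
\end{proof}

\section{Implications and conclusion}\label{sec:implications}
By Theorems~\ref{thm:almost} and~\ref{thm:secure}, $\cone$ is the
preimage under a linear map of the capacity region (the set of
achievable tuples) of $\G^\dagger$, and also of that of
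$(\G^\dagger)^\star$. The three consequences listed in~\cite{CG08}
follow for both networks with $N=4$. They therefore hold even for
combination networks with two nested messages.

\begin{enumerate}
\item \emph{The capacity region is not polyhedral.} A linear preimage
of a polyhedron is a polyhedron, and $\cone$ is not one~\cite{Mat07}.

\item \emph{The LP bound is not tight.} This bound is a projection of a
polyhedral cone, and so is polyhedral. It remains so when finitely many
linear information inequalities are added.

\item \emph{Linear codes do not achieve capacity.} In a linear code,
$\alpha\mapsto H(Z_\alpha|S_0)$ is a multiple of the rank function of a
family of subspaces. By~\eqref{eq:limit}, if linear codes achieve
$\T(h)$ or $\T(h)^\star$, then $h$ satisfies Ingleton's
inequality~\cite{Ing71}, which in entropy notation reads
\begin{align*}
I(V_1;V_2)\le{}&I(V_1;V_2|V_3)+I(V_1;V_2|V_4)\\
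&+I(V_3;V_4).
\end{align*}
A well-known entropic function violates it~\cite{MS95}. Let $V_3$ and
$V_4$ be independent fair bits, with maximum $V_1$ and minimum $V_2$.
The right side is zero and the left side is positive.
\end{enumerate}

Yashfe~\cite{Yas25} proved that no algorithm, given $N$ and an
integer-valued $h$, decides whether $h\in\cone$. Our maps have integer
coefficients. Hence achievability of an integer tuple is undecidable
for combination networks with two nested messages, and for single
session secure multicast.

The difficulty of these capacity regions thus requires no coding inside
the network: it is present as soon as one encoder serves two classes of
sinks. For $N=4$, our network has sixteen sinks that want only the
common message, while the case of at most three such sinks is solved
in~\cite{SPD16}. It would be interesting to know the least number for
which the region can fail to be polyhedral.

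\end{document}
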